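# Counterexamples to the Gekhtman–Shapiro–Vainshtein conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Gekhtman–Shapiro–Vainshtein (GSV) conjecture predicts that every Belavin–Drinfeld Poisson bracket on a simple complex group is compatible with a regular complete, possibly generalized, cluster structure. In its current form it predicts the same for the Drinfeld double and the Poisson dual. We disprove all three statements. For doubles and duals the conjecture fails for all Belavin–Drinfeld data outside type A. For the group itself it fails for explicit Poisson–Lie structures on $\mathrm{Spin}_{10}$ and on $SL_n$, $n\ge12$. We also prove that periodic data never admit an ordinary cluster structure. This determines exactly which Belavin–Drinfeld brackets on $SL_n$ and $Sp_{2n}$ admit one. The obstruction comes from viewing these varieties as moduli spaces of flat connections on quilted surfaces.

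## 1. Introduction

### 1.1. The conjecture and previous results

Let $G$ be a connected simple complex algebraic group and $D=G\times G$. Two Belavin–Drinfeld (BD) $r$-matrices $r,r'$ define three Poisson varieties, recalled in §2:

$$(G,\pi_{r,r'}),\qquad (D,\pi^D_{r,r'}),\qquad (G,\pi^\dagger_{r'}).$$

For $r=r'$ these are a Poisson–Lie group, its Drinfeld double, and the usual model of its dual.

A (generalized) cluster structure on an affine Poisson variety $X$ is *regular* if all its variables lie in $\mathbb C[X]$. It is *complete* if its upper cluster algebra is $\mathbb C[X]$. It is *compatible* if each extended cluster is log-canonical, meaning $\{x_i,x_j\}=\omega_{ij}x_ix_j$ with $\omega_{ij}\in\mathbb C$.

Gekhtman, Shapiro and Vainshtein conjectured that $(G,\pi_{r,r})$ always has a compatible regular complete ordinary cluster structure [GSV1, Conjecture 3.2]. They later allowed pairs $r\neq r'$ and generalized exchange relations [GSV3, GSV4, GSV6]. The current form is stated in [GV, §1.1].

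> **GSV conjecture.** For $G$ simply connected and any $r,r'$, each of the three varieties above has a compatible regular complete generalized cluster structure.

Let $\gamma:\Gamma_1\to\Gamma_2$ and $\gamma':\Gamma_1'\to\Gamma_2'$ be the BD triples of $r$ and $r'$. These are nilpotent isometries between sets of simple roots. Write $\alpha^*=-w_0\alpha$ and define partial maps on the simple roots by

$$\delta=*\circ\gamma'\circ *,\qquad \theta=\delta^{-1}\circ\gamma .$$

Let $J$ be the set of simple roots that are periodic under $\theta$. The pair $(r,r')$ is *aperiodic* if $J=\emptyset$.

The best previous results are positive.

* **The group.** The conjecture holds for trivial triples in all types [BFZ, GSV1, QY]. It holds for all aperiodic pairs on $SL_n$ [GSV3, GSV4] and on $Sp_{2n}$ [ES]. These structures are all ordinary. Generalized structures are known for some periodic pairs in type A [GSV5, GSV6].
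* **The double.** It holds for $SL_n$ and aperiodic oriented pairs [GSV2, Vo].
* **The dual.** It holds for $SL_n$ and all $r'$ [GSV2, GV]. The other types are listed as open in [GV].

I know of no earlier counterexample to the generalized conjecture.

### 1.2. New results

A *toric chart* of a Poisson variety is a Zariski open subset isomorphic to $(\mathbb C^*)^n$ whose coordinates are log-canonical. An extended cluster of a regular complete structure satisfies
$$\mathbb C[x_1,\dots,x_n]\subset\mathbb C[X]\subset\mathbb C[x_1^{\pm1},\dots,x_n^{\pm1}].$$
If the structure is compatible, $\{x_1\cdots x_n\ne0\}$ is therefore a toric chart. So a variety with no toric chart violates the conjecture, whatever exchange relations are allowed.

**Theorem A.** *If $G$ is not of type A, then neither $(G,\pi^\dagger_{r'})$ nor $(D,\pi^D_{r,r'})$ has a toric chart, for any $r,r'$.*

Together with [GV], this shows that the conjecture for duals holds exactly in type A. The conjecture already fails for the double and the dual of the standard Poisson–Lie group $Sp_4$.

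The map $\theta$ is a diagram automorphism of $J$, so it acts on the Weyl group $W_J$. The fixed subgroup $W_J^\theta$ is again a Weyl group.

**Theorem B.** *If $W_J^\theta$ has an irreducible factor that is not of type A, then $(G,\pi_{r,r'})$ has no toric chart. This happens:*

1. *for some Poisson–Lie structures $\pi_{r,r}$ on $SL_n$ for every $n\geq12$, and on $\mathrm{Spin}_{2n}$ for every odd $n\ge5$;*
2. *for some pairs $(r,r')$ on every simple group of rank at least $7$, and in types $D_5,D_6,E_6$.*

Periodic data were expected to require generalized exchange relations [GSV3]. The next theorem proves that ordinary ones never suffice.

**Theorem C.** *If $G$ is simply connected and $J\neq\emptyset$, then $(G,\pi_{r,r'})$ has no compatible regular complete ordinary cluster structure.*

If $w_0=-1$ and $r=r'$, then $J=\Gamma_1$. Combining Theorem C with the existence results above gives the following.

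**Corollary D.** *On $SL_n$ and $Sp_{2n}$, the bracket $\pi_{r,r'}$ has a compatible regular complete ordinary cluster structure if and only if $(r,r')$ is aperiodic. On a simply connected group of type $B_n$, $C_n$, $D_{2n}$, $E_7$, $E_8$ or $F_4$, the bracket $\pi_{r,r}$ has one if and only if its triple is trivial.*

We do not decide whether generalized structures exist for all pairs for which every factor of $W_J^\theta$ is of type A.

### 1.3. The idea

Li-Bland and Ševera [LS] construct Poisson manifolds as moduli spaces of flat connections on surfaces whose marked points are coloured by Lagrangian subalgebras of $\mathfrak g\oplus\bar{\mathfrak g}$. A symplectic leaf is obtained by confining the boundary holonomies to one orbit of these subalgebras [LS, Theorem 1.4].

In this picture the dual and the double have an unmarked boundary circle. The conjugacy class of its holonomy is a Casimir. The variety $(G,\pi_{r,r'})$ corresponds to a disc with two marked points coloured by $r$ and $r'$. Each colour acts as a domain wall that transmits only a Levi subgroup. What survives a full turn around the boundary is a $\theta$-twisted conjugacy class in the group with simple roots $J$.

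Diagonalizing the holonomy gives a Galois cover generated by Casimirs, with group $W$ or $W_J^\theta$. This group acts on line bundles on the generic leaf through its reflection representation. A toric chart would make this a permutation representation, up to trivial summands. That is possible only in type A.

The proofs use the surface picture only through Lemma 2.1, which we verify directly. For Poisson–Lie groups that description of leaves goes back to [STS]. The relation between BD leaves, double cosets and twisted conjugacy classes is due to Yakimov [Ya] and Lu–Yakimov [LY]. Comparing Picard groups with permutation modules is a classical method in rationality problems (Manin, Voskresenskii, Colliot-Thélène–Sansuc), used for generic conjugacy classes in [CKPR].

## 2. Brackets and leaves

Fix a maximal torus $H$, a triangular decomposition $\mathfrak g=\mathfrak n_-\oplus\mathfrak h\oplus\mathfrak n_+$, and an invariant form $\langle\,,\rangle$. Let $Z$ be the centre of $G$.

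For a set $I$ of simple roots, $\mathfrak p_I^\pm$ are the standard parabolic subalgebras and $\mathfrak u_I^\pm$ their nilradicals. The derived algebra of their Levi factor is $\mathfrak g_I$, and $\mathfrak h_I=\mathfrak h\cap\mathfrak g_I$. The orthogonal projection onto $\mathfrak g_I$ is $\mathrm{pr}_I$.

Give $\mathfrak d=\mathfrak g\oplus\mathfrak g$ the form $\langle\!\langle(\xi,\eta),(\xi',\eta')\rangle\!\rangle=\langle\xi,\xi'\rangle-\langle\eta,\eta'\rangle$. Write $G_\Delta$ and $\mathfrak g_\Delta$ for the diagonals. Tangent and cotangent bundles are trivialized by right translations and these forms.

We use the conventions of [GSV4, §2.2]. The $r$-matrix $r$ gives operators $R_+$ and $R_-=R_+-1$ on $\mathfrak g$. Its triple gives an isomorphism $\gamma:\mathfrak g_{\Gamma_1}\to\mathfrak g_{\Gamma_2}$. We need only the following standard facts [BD, Ya]. The space
$$\mathfrak l=\{(R_+\xi,R_-\xi):\xi\in\mathfrak g\}$$
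is a Lagrangian subalgebra of $\mathfrak d$ complementary to $\mathfrak g_\Delta$. It satisfies $\mathfrak m^\perp\subset\mathfrak l\subset\mathfrak m$, where

$$\mathfrak m=\{(\xi,\eta)\in\mathfrak p^+_{\Gamma_1}\oplus\mathfrak p^-_{\Gamma_2}:\gamma\,\mathrm{pr}_{\Gamma_1}\xi=\mathrm{pr}_{\Gamma_2}\eta\},$$
$$\mathfrak m^\perp=(\mathfrak u^+_{\Gamma_1}\oplus\mathfrak u^-_{\Gamma_2})+\{(\xi,\gamma\xi):\xi\in\mathfrak g_{\Gamma_1}\}.$$

Note that $\mathfrak m^\perp$ is an ideal of $\mathfrak m$. Let $L\subset M\subset D$ be the connected Lie subgroups with Lie algebras $\mathfrak l\subset\mathfrak m$. The group $M$ is algebraic. Primed letters refer to $r'$.

Let $P,P'$ be the projections of $\mathfrak d$ onto $\mathfrak g_\Delta$ along $\mathfrak l,\mathfrak l'$. Let $\nabla^Rf$ be the right-trivialized differential of $f$ at a point $x$, and put $\nabla^Lf=\mathrm{Ad}_x^{-1}\nabla^Rf$. Up to nonzero scalars, which play no role, the brackets $\pi_{r,r'}$ and $\pi^D_{r,r'}$ are

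$$\{f,g\}=\langle R'_+\nabla^Lf,\nabla^Lg\rangle-\langle R_+\nabla^Rf,\nabla^Rg\rangle,$$
$$\{f,g\}^D=\langle\!\langle P'\nabla^Lf,\nabla^Lg\rangle\!\rangle-\langle\!\langle P\nabla^Rf,\nabla^Rg\rangle\!\rangle .$$

The map $\mu(g_1,g_2)=g_1^{-1}g_2$ identifies $G_\Delta\backslash D$ with $G$, and $\pi^\dagger_{r'}=\mu_*\pi^D_{r,r'}$.

**Lemma 2.1.** *The symplectic leaves are the connected components of the following transverse intersections:*

1. *for $\pi_{r,r'}$ on $G=G_\Delta$, the sets $G_\Delta\cap LdL'$;*
2. *for $\pi^D_{r,r'}$, the sets $G_\Delta dG_\Delta\cap LdL'$;*
3. *for $\pi^\dagger_{r'}$, the intersections of conjugacy classes with $L'$-orbits in $G_\Delta\backslash D$.*

*In case 1, let $v_1,v_2\in\mathfrak g_\Delta$ be tangent to the leaf at $x$, and write $v_1=\zeta-\mathrm{Ad}_x\zeta'$ with $\zeta\in\mathfrak l$, $\zeta'\in\mathfrak l'$. Then, up to a fixed sign, the symplectic form is*
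$$\omega(v_1,v_2)=\langle\!\langle\zeta,v_2\rangle\!\rangle.\tag{2.1}$$

*Proof.* Transversality follows from $\mathfrak d=\mathfrak g_\Delta\oplus\mathfrak l=\mathfrak g_\Delta\oplus\mathfrak l'$. It remains to compare tangent spaces with spaces of Hamiltonian vectors.

(1) The Hamiltonian vector of a covector $\xi$ at $x$ is $v=\mathrm{Ad}_xR'_\pm\mathrm{Ad}_x^{-1}\xi-R_\pm\xi$, for either sign. Hence $(v,v)\in\mathfrak l+\mathrm{Ad}_x\mathfrak l'$. Conversely, suppose
$$(v,v)=\mathrm{Ad}_x(R'_+\eta,R'_-\eta)-(R_+\xi,R_-\xi).$$
Subtracting the components gives $\xi=\mathrm{Ad}_x\eta$, so $v$ is the Hamiltonian vector of $\xi$. Formula (2.1) follows from $\langle\!\langle(R_+\xi,R_-\xi),(w,w)\rangle\!\rangle=\langle\xi,w\rangle$.

(2) Write a covector at $d$ as $\xi=a+b=\mathrm{Ad}_d(a'+b')$, with $a,a'\in\mathfrak g_\Delta$, $b\in\mathfrak l$, $b'\in\mathfrak l'$. Its Hamiltonian vector is $\mathrm{Ad}_da'-a=b-\mathrm{Ad}_db'$. These vectors form exactly $(\mathfrak g_\Delta+\mathrm{Ad}_d\mathfrak g_\Delta)\cap(\mathfrak l+\mathrm{Ad}_d\mathfrak l')$.

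(3) The covectors pulled back by $\mu$ are those with $b=0$. Their Hamiltonian vectors form $(\mathfrak g_\Delta+\mathrm{Ad}_d\mathfrak g_\Delta)\cap\mathrm{Ad}_d\mathfrak l'$. Modulo $\mathfrak g_\Delta$, this is the intersection of the tangent spaces to the two orbits. ∎

We also use the following standard facts [KKV, Fu]. A subscript $\mathbb Q$ or $\mathbb C$ denotes extension of scalars.

* **(F1)** For a principal bundle $Y\to Y'$ of smooth irreducible varieties under a torus $T$, the sequence $\widehat T\to\mathrm{Pic}\,Y'\to\mathrm{Pic}\,Y\to0$ is exact. Here $\widehat T$ is the character group. We write $\mathcal L_\chi$ for the image of $\chi$.
* **(F2)** The product of a connected linear algebraic group with an open subset of a torus has finite Picard group.
* **(F3)** For a principal bundle $Y\to Y'$ of smooth irreducible varieties under a diagonalizable group $C$, the map $\mathrm{Pic}(Y')_{\mathbb Q}\to\mathrm{Pic}(Y)_{\mathbb Q}^C$ is onto. (Apply (F1) to the identity component $C^0$, then take norms for $C/C^0$.)
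* **(F4)** A torus acting on a variety acts trivially on its Chow groups. For closed $Y_0\subset Y$, the sequence $CH_*(Y_0)\to CH_*(Y)\to CH_*(Y\setminus Y_0)\to0$ is exact.

## 3. An obstruction to toric charts

Let $X$ be a smooth irreducible Poisson variety. A *Poisson divisor* is a prime divisor to which all Hamiltonian vector fields are tangent. Equivalently, it is a prime divisor that is a union of leaves.

Zeros and poles of a nonzero rational Casimir are Poisson divisors. Indeed, write the Casimir locally as $ut^n$, with $u$ a unit, $t$ an equation of the divisor and $n\neq0$. Then $\{f,ut^n\}=0$ forces $t\mid\{f,t\}$.

**Definition.** A *Casimir cover* of $X$ is an irreducible étale Galois cover $p:\widetilde X\to X^\circ$ such that:

* $X^\circ\subset X$ is a nonempty Zariski open union of leaves;
* the Galois group $\mathcal W$ acts faithfully on the field of rational Casimirs of $\widetilde X$.

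Let $V(\widetilde X)$ be the quotient of $\mathrm{Pic}(\widetilde X)_{\mathbb Q}$ by the span of the Poisson divisors.

**Proposition 3.1.** *If $X$ has a toric chart, then for every Casimir cover, $V(\widetilde X)$ is the quotient of a finite-dimensional permutation representation of $\mathcal W$ by a trivial subrepresentation.*

*Proof.* Let $U$ be the chart and $\Lambda$ its character lattice, so that $\{x^\lambda,x^\nu\}=\omega(\lambda,\nu)x^{\lambda+\nu}$. The kernel $\Lambda_0$ of $\omega$ is saturated. Choose a splitting $\Lambda=\Lambda_0\oplus\Lambda_1$.

Suppose $0\ne f=\sum c_\nu x^\nu$ divides $\{x^\lambda,f\}$ for all $\lambda$. The Newton polytope of
$$x^{-\lambda}\{x^\lambda,f\}=\sum\omega(\lambda,\nu)c_\nu x^\nu$$
lies in that of $f$, so the quotient by $f$ is constant. Hence $\omega(\lambda,\nu)$ does not depend on $\nu\in\mathrm{supp}f$. This means $f\in x^\nu\mathbb C[\Lambda_0]$ for some $\nu$.

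Apply this to the numerator and denominator of a Casimir in lowest terms. It shows that the Casimir field of $X$ is $K=\mathbb C(\Lambda_0)$. Apply it also to the equation of a Poisson divisor. It shows that the non-Poisson prime divisors of $U$ are exactly the height-one primes of the localization $K[\Lambda_1]$.

Let $\widetilde K$ be the Casimir field of $\widetilde X$. Then $\widetilde K^{\mathcal W}=K$, so $[\widetilde K:K]=|\mathcal W|$ by faithfulness. Since $\mathbb C(X)=K(\Lambda_1)$ is purely transcendental over $K$, comparing degrees gives $\mathbb C(\widetilde X)=\widetilde K(\Lambda_1)$. The integral closure of $K[\Lambda_1]$ in this field is $\widetilde K[\Lambda_1]$.

Every non-Poisson prime divisor of $X$ meets $X^\circ$, because the components of $X\setminus X^\circ$ are preserved by Hamiltonian flows. A prime divisor of $\widetilde X$ is Poisson exactly when its image is. So the non-Poisson prime divisors of $\widetilde X$ are of two kinds:

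* the height-one primes of $\widetilde K[\Lambda_1]$;
* a finite $\mathcal W$-set $\mathcal B$ of divisors lying over $X\setminus U$.

The ring $\widetilde K[\Lambda_1]$ is factorial. Therefore $V(\widetilde X)$ is the quotient of $\mathbb Q[\mathcal B]$ by the $\mathcal B$-parts of the divisors of its units. A unit has the form $cx^\lambda$ with $c\in\widetilde K^*$. The Casimir $c$ has order zero along each member of $\mathcal B$, and $x^\lambda$ is $\mathcal W$-invariant. So all these relations are $\mathcal W$-invariant. ∎

**Corollary 3.2.** *Let $p:\widetilde X\to X^\circ$ be a Casimir cover whose group $\mathcal W$ is a Weyl group. Let $\mathcal W_1$ be an irreducible factor not of type A, with reflection representation $E$. Assume:*

**(a)** *As a $\mathcal W_1$-module, $\mathrm{Pic}(\widetilde X)_{\mathbb C}$ is a quotient of $E\oplus(\text{trivial})$.*

**(b)** *There are $w\in\mathcal W_1$, a line bundle $\mathcal L$, and a family of smooth maps $\sigma:S^2\to\widetilde X$ with $\deg\sigma^*\mathcal L\ne\deg\sigma^*w^*\mathcal L$. Each $p\sigma(S^2)$ lies in one leaf, and the union of these images has nonempty interior in the classical topology.*

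*Then $X$ has no toric chart.*

*Proof.* Suppose $w$ acts trivially on $V(\widetilde X)$. Then $\mathcal L-w^*\mathcal L$ is a rational combination of finitely many Poisson divisors. Their images in $X^\circ$ are unions of leaves. Some $p\sigma$ has a point outside these images, and hence avoids them entirely. Then $\deg\sigma^*\mathcal L=\deg\sigma^*w^*\mathcal L$, a contradiction. So by (a), $V(\widetilde X)_{\mathbb C}\cong E\oplus(\text{trivial})$.

If there is a toric chart, Proposition 3.1 gives a finite $\mathcal W_1$-set $\mathcal B$ with $\mathbb C[\mathcal B]\cong E\oplus(\text{trivial})$. Put $n=\dim E$. Exactly one orbit in $\mathcal B$ has more than one point. Its permutation representation is $E\oplus\mathbb C$, so it has $n+1$ points and $\mathcal W_1$ acts on it faithfully.

A reflection has trace $n-2$ on $E$. It therefore fixes $n-1$ points of this orbit and is a transposition. A transitive group generated by transpositions is the full symmetric group. Thus $\mathcal W_1=S_{n+1}$ with its standard representation $E$, which is type $A_n$. This is a contradiction. ∎

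## 4. Proof of Theorem A

Let $H^\circ\subset H$ be the dense open set of elements whose centralizer is $H$. Let $G^\circ$ be the open set of their conjugates. The map
$$\widetilde G=G/H\times H^\circ\to G^\circ,\qquad (gH,h)\mapsto ghg^{-1},$$
is an étale Galois cover with group $W$. For the double we use its pullback along $\mu$, which is isomorphic to $G\times\widetilde G$.

By Lemma 2.1, in both cases the base is a union of leaves and the functions on $H^\circ$ are Casimirs. So both are Casimir covers. By (F1) and (F2), their rational Picard groups are equivariant quotients of the reflection representation $\widehat H_{\mathbb Q}$. This gives condition (a).

For (b), let $\varphi:SL_2\to G$ be the homomorphism attached to a simple root $\alpha$. Identify $S^2=SU(2)/U(1)$. For $g\in G$ and $h\in H^\circ$ near $1$, put
$$\sigma(k)=(g\varphi(k)H,\,h),\qquad x(k)=g\varphi(k)h\varphi(k)^{-1}g^{-1}.$$
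The pullback of the principal $H$-bundle along $\sigma$ is induced from the Hopf bundle by $\alpha^\vee$. So $\deg\sigma^*\mathcal L_\chi=\pm\langle\chi,\alpha^\vee\rangle$, with a fixed sign. The degrees of $\mathcal L_\alpha$ and $s_\alpha^*\mathcal L_\alpha$ therefore differ.

The sphere $x(k)$ lies in one conjugacy class. By compactness of $SU(2)$ it stays near $1$, so it lies in the $L'$-orbit of $1$, which is open. Hence it lies in one leaf of $\pi^\dagger_{r'}$. The points $x(1)=ghg^{-1}$ fill an open set. This proves (b) for the dual.

The map $\mu:L'\to G$ is a local isomorphism at $1$. Let $s$ be its local inverse. For $g'\in G_\Delta$, the sphere $g's(x(k))$ lies in one double coset of $G_\Delta$ and in the coset $g'L'$. So it lies in one leaf of $\pi^D_{r,r'}$. It lifts to $G\times\widetilde G$ with second component $\sigma$. The points $g's(x(1))$ fill an open subset of $D$. This proves (b) for the double, and Corollary 3.2 applies in both cases. ∎

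**Remark.** For simply connected $G$ not of type $A$, $C$ or $G_2$, the field $\mathbb C(G)$ has no free generators at all that are log-canonical for $\pi^\dagger_{r'}$. By the proof of Proposition 3.1, such generators would make it purely transcendental over its Casimir field. That field is $\mathbb C(G)^G$ by Lemma 2.1, and [CKPR] shows that the extension is not purely transcendental in these types.

## 5. Proof of Theorem B

In §§5–6 we identify $X=G$ with $G_\Delta$.

We first translate $G$ on the right by $\dot w_0^{-1}$, where $\dot w_0$ represents $w_0$. Lemma 2.1(1) and formula (2.1) remain true if $L',M'$ are replaced by their conjugates under $\dot w_0$. We keep the same letters for these conjugates. With $\Delta_i=(\Gamma_i')^*$ we then have

$$\mathfrak m'=\{(\xi,\eta)\in\mathfrak p^-_{\Delta_1}\oplus\mathfrak p^+_{\Delta_2}:\delta\,\mathrm{pr}_{\Delta_1}\xi=\mathrm{pr}_{\Delta_2}\eta\}.$$

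Here $\delta=\mathrm{Ad}_{\dot w_0}\gamma'\mathrm{Ad}_{\dot w_0}^{-1}$ lifts the map $\delta$ of §1.

Put $\mathcal W=W_J^\theta$. By [St, §1], this is a Weyl group with reflection representation $\mathfrak h_J^\theta$. Its simple reflections are the longest elements $w_O\in W_O$, where $O$ runs over the $\theta$-orbits in $J$.

### 5.1. Stabilizers

The group $Q=M\times M'$ acts on $D$ by $(m,m')\cdot d=mdm'^{-1}$. Let $A=H\times H$.

Both $M$ and $M'$ contain the cocharacter $\bar\rho=(2\rho^\vee,2\rho^\vee)$, because all simple roots take the same value on $\rho^\vee$. The centralizer of $\bar\rho$ in $D$ is $A$. Centralizers of tori in connected groups are connected, so $T=M\cap A$ and $T'=M'\cap A$ are maximal tori of $M$ and $M'$.

Put $T_Q=T\times T'$. Let $S=(T\cap T')^0$, embedded diagonally in $T_Q$, and let $\mathfrak s$ be its Lie algebra.

For $a=(a_1,a_2)\in A$, set $\delta_a=\mathrm{Ad}_{a_2}\delta\,\mathrm{Ad}_{a_1}^{-1}$. Then $\theta_a=\delta_a^{-1}\gamma$ restricts to an automorphism of $\mathfrak g_J$ lifting $\theta$.

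**Lemma 5.1.** *The Lie algebra of the stabilizer of $a$ in $Q$, projected isomorphically to $\mathfrak m$, is*
$$\mathfrak m\cap\mathrm{Ad}_a\mathfrak m'=\mathfrak s+\{(\xi,\gamma\xi):\xi\in\mathfrak g_J,\ \theta_a\xi=\xi\}.$$

*Proof.* Both algebras are graded by $\bar\rho$, and their intersection in degree zero is $\mathfrak s$. Extend $\gamma^{\pm1}$ and $\delta_a^{\pm1}$ to $\mathfrak g$ by first projecting orthogonally onto their domains. The positive and negative parts are

$$\mathfrak m_+=\{(\xi,\gamma\xi):\xi\in\mathfrak n_+\},\qquad \mathrm{Ad}_a\mathfrak m'_+=\{(\delta_a^{-1}\eta,\eta):\eta\in\mathfrak n_+\},$$
$$\mathfrak m_-=\{(\gamma^{-1}\eta,\eta):\eta\in\mathfrak n_-\},\qquad \mathrm{Ad}_a\mathfrak m'_-=\{(\xi,\delta_a\xi):\xi\in\mathfrak n_-\}.$$

The two intersections are given by $\xi=\delta_a^{-1}\gamma\xi$ and $\xi=\gamma^{-1}\delta_a\xi$ respectively. A high power of either operator kills every root vector whose support is not contained in $J$. So the solutions lie in $\mathfrak g_J$, where both equations say $\theta_a\xi=\xi$. ∎

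For $\lambda\in\mathbb ZJ$, define a character of $A$ by
$$\psi_\lambda(a)=\lambda(a_1)/(\gamma\lambda)(a_2).$$
Let $O$ be a $\theta$-orbit of roots of $\mathfrak g_J$, and let $\lambda_O\neq0$ be its sum. Then $\theta_a^{|O|}$ acts on the corresponding root spaces by $c_O\psi_{\lambda_O}(a)$, for a constant $c_O\ne0$.

Let $A^\circ\subset A$ be the dense open set on which all these scalars differ from $1$. By Lemma 5.1, it consists of the points of $A$ whose stabilizer has identity component $S$.

### 5.2. The cover

Let $N$ be the normalizer of $S$ in $Q$. Since $S$ contains $\bar\rho$, its centralizer in $Q$ is $T_Q$ and its fixed locus in $D$ is $A$. So $N$ normalizes $T_Q$ and preserves $A$ and $A^\circ$.

Inside $W\times W$, the Weyl groups of $M$ and $M'$ are the graphs of $\gamma:W_{\Gamma_1}\to W_{\Gamma_2}$ and $\delta:W_{\Delta_1}\to W_{\Delta_2}$. An element $(n,n')$ normalizing $T_Q$ preserves $A$ exactly when $n$ and $n'$ have the same image in $W\times W$. In that case it also normalizes $S$. Hence
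$$N/T_Q=\{w\in W_{\Gamma_1}\cap W_{\Delta_1}:\gamma(w)=\delta(w)\}=\mathcal W.$$
The last equality holds because the support of such a $w$ is $\theta$-stable, and so lies in $J$.

Define
$$\widetilde D=Q\times_{T_Q}A^\circ\longrightarrow D,\qquad [q,a]\mapsto q\cdot a.$$
Each of $\mathfrak m_\pm,\mathfrak m'_\pm$ has dimension $\dim\mathfrak n_+$, so $\dim\widetilde D=\dim D$. By the definition of $A^\circ$, the differential is injective at every $[1,a]$. So the map is étale.

An element of $Q$ taking one point of $A^\circ$ to another normalizes $S$. The fibres are therefore the orbits of the free action $n[q,a]=[qn^{-1},n\cdot a]$ of $\mathcal W$. Thus $\widetilde D$ is an étale Galois cover of the open set $Q\cdot A^\circ$, with group $\mathcal W$.

Put $X^\circ=G_\Delta\cap(Q\cdot A^\circ)$, and let $\widetilde X\subset\widetilde D$ be its preimage. The set $X^\circ$ is nonempty because $MG_\Delta$ is open in $D$. It is a union of leaves by Lemma 2.1.

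The centre $Z$ acts on $\widetilde D$ and $\widetilde X$ by $z[q,a]=[q,za]$. The next lemma lets us treat all isogeny types at once.

**Lemma 5.2.** *$Z$ acts trivially on $CH_*(\widetilde X)_{\mathbb Q}$.*

*Proof.* Put $\mathfrak b_+=\mathfrak h+\mathfrak n_+$ and $\mathfrak b_I=\mathfrak h+(\mathfrak n_+\cap\mathfrak g_I)+\mathfrak u_I^-$. Let $B_1,B_2$ be the Borel subgroups of $D$ with Lie algebras $\mathfrak b_+\oplus\mathfrak b_{\Gamma_2}$ and $\mathfrak b_{\Delta_1}\oplus\mathfrak b_+$.

By the description of $\mathfrak m_\pm$ and $\mathfrak m'_\pm$, the group $B_Q=(M\cap B_1)^0\times(M'\cap B_2)^0$ is a Borel subgroup of $Q$ containing $T_Q$. Moreover,
$$\dim Q/B_Q=\dim(\mathfrak n_+\cap\mathfrak g_{\Gamma_2})+\dim(\mathfrak n_+\cap\mathfrak g_{\Delta_1})=\mathrm{codim}_D(B_1B_2).$$
So the variety
$$Y_D=\{(qB_Q,d)\in Q/B_Q\times D:\ q^{-1}\cdot d\in B_1B_2\}$$
is smooth and irreducible of dimension $\dim D$.

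The map $\widetilde D\to Y_D$, $[q,a]\mapsto(qB_Q,q\cdot a)$, is injective because $N\cap B_Q=T_Q$. By Zariski's main theorem it is an open embedding. Thus $\widetilde X$ is open in $Y=\{(qB_Q,d)\in Y_D:d\in G_\Delta\}$, on which $Z$ acts by multiplying $d$. By (F4), it suffices to prove the lemma for $Y$.

A point $(m,m')B_Q$ determines a Borel subgroup $mB_1m^{-1}=B'\times B''$ of $D$. The fibre of $Y$ over this point is stable under left multiplication by the diagonal copy of $B'\cap B''$.

There are finitely many $G$-orbits of pairs of Borel subgroups. Each has the form $G/F$ with $F\supset H$ connected and solvable, so $G\to G/F$ has Zariski local sections. We can therefore filter $Q/B_Q$ by closed subsets so that each successive difference carries a morphism $g$ to $G$ with $gHg^{-1}\subset B'\cap B''$.

Over such a piece, $h\cdot d=ghg^{-1}d$ defines an action of the torus $H$ extending that of $Z$. So $Z$ acts trivially on the Chow groups of each piece of $Y$. The exact sequence in (F4) and complete reducibility of $\mathbb Q[Z]$-modules finish the proof. ∎

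**Lemma 5.3.** *$\widetilde X$ is irreducible, and the restriction map $\mathrm{Pic}(\widetilde D)_{\mathbb Q}\to\mathrm{Pic}(\widetilde X)_{\mathbb Q}$ is onto.*

*Proof.* Let $C=M\cap G_\Delta$. Since $\gamma$ is nilpotent, $\mathfrak m_\pm\cap\mathfrak g_\Delta=0$. So $C^0$ is the identity component of
$$H_\gamma=\{h\in H:\alpha(h)=(\gamma\alpha)(h)\text{ for all }\alpha\in\Gamma_1\}.$$
It contains $\bar\rho$, so its centralizer in $D$ is $A$. Hence $C$ normalizes $A$ and $T$. The image in $W\times W$ of an element of $C$ has the form $(w,\gamma(w))=(w,w)$. Then the support of $w$ is $\gamma$-stable, and nilpotency gives $w=1$. Thus $C\subset H_\gamma$.

The simple roots are coordinates on $H/Z$, so $H_\gamma/Z$ is connected. It follows that $C=(C\cap Z)C^0$. By Lemma 5.2 and (F4), $C$ acts trivially on $CH_*(\widetilde X)_{\mathbb Q}$.

Multiplication $M\times G_\Delta\to D$ is a principal $C$-bundle over an open set. By base change, the action map $M\times\widetilde X\to\widetilde D$ is a principal $C$-bundle over an open subset of the irreducible variety $\widetilde D$. So $C$ permutes the components of $\widetilde X$ transitively. It acts trivially on the top Chow group, so there is only one component.

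Let $c\in\mathrm{Pic}(\widetilde X)_{\mathbb Q}$. Its pullback to $M\times\widetilde X$ is $C$-invariant. By (F3), it comes from an open subset of $\widetilde D$, and hence from the smooth variety $\widetilde D$. Restricting to $\{1\}\times\widetilde X$ recovers $c$. ∎

**Lemma 5.4.** *$\widetilde X\to X^\circ$ is a Casimir cover. As a $\mathcal W$-module, $\mathrm{Pic}(\widetilde X)_{\mathbb C}$ is a quotient of $\mathfrak h_J^\theta\oplus(\text{trivial})$.*

*Proof.* Let $\lambda$ be the sum of the positive roots of $\mathfrak g_J$. Since $\gamma\lambda=\delta\lambda$, the character $\psi_\lambda$ is trivial on $T$ and $T'$. So $[q,a]\mapsto\psi_\lambda(a)$ is a $Q$-invariant function on $\widetilde D$. By Lemma 2.1, its restriction to $\widetilde X$ is a Casimir.

An element $w\ne1$ of $\mathcal W$ takes this function to a scalar multiple of $\psi_{w\lambda}$, and $w\lambda\ne\lambda$. The two functions remain distinct on $\widetilde X$ because $M\cdot\widetilde X$ is dense in $\widetilde D$. This proves faithfulness.

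By (F1) and (F2), the equivariant map $(\widehat{T_Q})_{\mathbb Q}\to\mathrm{Pic}(\widetilde D)_{\mathbb Q}$ is onto. The torus $T_Q$ acts on $A$ through the homomorphism $(t,t')\mapsto tt'^{-1}$, whose kernel has identity component $S$. If $\chi$ is trivial on $S$, then a multiple of $\chi$ is pulled back from a character of $A$. That character, as a function on $A^\circ$, trivializes a power of $\mathcal L_\chi$. By Lemma 5.3, $\mathrm{Pic}(\widetilde X)_{\mathbb C}$ is therefore a quotient of $\mathfrak s^*$.

Finally, $\xi\mapsto(\xi,\gamma\xi)$ embeds $\mathfrak h_J^\theta$ equivariantly in $\mathfrak s$. Let $u=(u_1,u_2)\in\mathfrak s$ and $w\in\mathcal W$, and put $\xi=wu_1-u_1\in\mathfrak h_J$. Since $u\in\mathfrak m$, we have $wu-u=(\xi,\gamma\xi)$. Since $u\in\mathfrak m'$, we also have $wu-u=(\xi,\delta\xi)$. So $\xi\in\mathfrak h_J^\theta$, and $\mathcal W$ acts trivially on $\mathfrak s/\mathfrak h_J^\theta$. Reflection representations are self-dual, so the claim follows. ∎

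This gives condition (a) of Corollary 3.2 for every irreducible factor of $\mathcal W$.

### 5.3. Spheres in the leaves

Fix a $\theta$-orbit $O\subset J$. Since $\gamma$ is nilpotent, $\gamma\lambda_O\ne\lambda_O$. So there is a diagonal element $a_0\in A\cap G_\Delta$ with $c_O\psi_{\lambda_O}(a_0)=1$. Choose nonzero root vectors $e_\alpha$, $\alpha\in O$, that are permuted by $\theta_{a_0}$.

The elements $e=\sum_{\alpha\in O}e_\alpha$ and $h=2\rho_O^\vee$ extend uniquely to a principal $\mathfrak{sl}_2$-triple $(e,h,f)$ of $\mathfrak g_O$. By uniqueness, the whole triple is fixed by $\theta_{a_0}$. Define $\varphi=(\varphi_1,\varphi_2):SL_2\to Q$ by
$$d\varphi_1(\xi)=(\xi,\gamma\xi),\qquad \varphi_2=a_0^{-1}\varphi_1a_0 .$$
It has three properties.

* $\varphi(SL_2)$ fixes $a_0$.
* $d\varphi$ takes values in the ideal $\mathfrak m^\perp\oplus\mathfrak m'^\perp$. So every $Q$-conjugate of $\varphi$ takes values in $L\times L'$.
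* On the diagonal torus, $\varphi$ is a nonzero cocharacter $\eta$ of $S$ with $w_O\eta=-\eta$.

Let $\mathcal U$ be a small connected classical neighbourhood of $(1,a_0)$ in $Q\times A$. For $(q,a)\in\mathcal U$ and $k\in SU(2)$, the point $q\varphi(k)\cdot a$ is close to $a_0$. Since $\mathfrak d=\mathfrak l\oplus\mathfrak g_\Delta$, it factors uniquely as
$$q\varphi(k)\cdot a=\exp(\zeta_{q,a}(k))\,x_{q,a}(k),\tag{5.1}$$
with $\zeta_{q,a}(k)\in\mathfrak l$ small and $x_{q,a}(k)\in G_\Delta$ near $a_0$. Both factors depend only on $kU(1)$, because $S$ fixes $a$.

The sphere $x_{q,a}:S^2\to G_\Delta$ lies in $L(q\cdot a)L'$, so it lies in one leaf. The map $Q\times A^\circ\to D$ is a submersion. Hence the points $x_{q,a}(1)$ with $a\in A^\circ$ fill an open subset of $G_\Delta$.

For $a\in A^\circ$, the sphere lifts to
$$\sigma(k)=(\exp(-\zeta_{q,a}(k)),1)\cdot[q\varphi(k),a]\in\widetilde X.$$
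Scaling $\zeta_{q,a}$ to zero gives a homotopy in $\widetilde D$ from $\sigma$ to $k\mapsto[q\varphi(k),a]$. Along the latter map, the $T_Q$-bundle $Q\times A^\circ\to\widetilde D$ is induced from the Hopf bundle by $\eta$. So
$$\deg\sigma^*\mathcal L_\chi=\pm\langle\chi,\eta\rangle,\qquad\deg\sigma^*w_O^*\mathcal L_\chi=\mp\langle\chi,\eta\rangle .$$

Choose $O$ so that $w_O$ lies in a factor of $\mathcal W$ not of type A, and choose $\chi$ with $\langle\chi,\eta\rangle\neq0$. Condition (b) holds, and Corollary 3.2 proves the first assertion of Theorem B.

### 5.4. Examples

If $\theta$ preserves a component of $J$ of type $A_3$ and reverses it, then $\mathcal W$ has a factor of type $B_2$. Each example below has such a component. We use Bourbaki's numbering.

**Type $D_n$, $n\ge5$ odd, $r=r'$.** Here $*$ exchanges $n-1$ and $n$ and fixes the other vertices. Take
$$\gamma:\quad n-1\mapsto1,\qquad n-2\mapsto2,\qquad n\mapsto3 .$$
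This is an isometry between two subdiagrams of type $A_3$. For $n=5$ its strings are $4\to1$ and $5\to3\to2$. For $n\geq7$ its domain and image are disjoint. So it is nilpotent. The map $\delta$ sends $n-1,\,n-2,\,n$ to $3,2,1$. Hence $J=\{n-1,n-2,n\}$ and $\theta$ reverses it.

**Type $A_{n-1}$, $n\geq12$, $r=r'$.** Here $i^*=n-i$. Take
$$\gamma(i)=n-2-i,\qquad\gamma(n-i)=6-i\qquad(i=1,2,3).$$
Its image is $\{3,4,5\}\cup\{n-5,n-4,n-3\}$. For $n\ge12$ these two blocks are not adjacent, so $\gamma$ is an isometry. Its strings are
$$1\to n-3\to3\to n-5,\qquad 2\to n-4,\qquad n-2\to4,\qquad n-1\to5,$$
so it is nilpotent. We have $\delta(i)=n-6+i$ and $\delta(n-i)=i+2$. Hence $\theta(i)=4-i$ and $\theta(n-i)=n-(4-i)$. So $\mathcal W$ has type $B_2\times B_2$.

**Pairs.** Any nilpotent isometry can serve as $\delta$, by taking $\gamma'=*\,\delta\,*$. Every connected Dynkin diagram of rank at least $7$ contains a subdiagram $A_6$. Number its vertices $1,\dots,6$ and put $\gamma(i)=i+3$, $\delta(i)=7-i$ for $i=1,2,3$. Then $\theta(i)=4-i$. In types $D_5,D_6,E_6$, use the maps $\gamma,\delta$ of the first example on a subdiagram $D_5$.

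This completes the proof of Theorem B. ∎

## 6. Proof of Theorem C

Assume $J\ne\emptyset$, and construct the spheres (5.1) from any $\theta$-orbit $O\subset J$. Let $\mathcal A(q,a)$ be the integral of the leaf symplectic form over $x_{q,a}$. We show that $\mathcal A$ varies, and that an ordinary cluster structure would force it to be constant.

**Lemma 6.1.** *$\mathcal A$ is continuous and nonconstant on $\mathcal U$.*

*Proof.* We have $x_{q,a}(k)=l(k)\,(q\cdot a)\,l'(k)^{-1}$, where
$$(l(k),l'(k))=(\exp(-\zeta_{q,a}(k)),1)\,q\varphi(k)q^{-1}\in L\times L'$$
depends smoothly on $(q,a,k)$. Continuity follows from (2.1).

Take $q=1$ and $a=\exp(\varepsilon u)a_0$, where $u=(h,0)$ and $h=2\rho^\vee_O$. Put $u_k=\mathrm{Ad}_{\varphi_1(k)}u$. Then $\varphi(k)\cdot a=\exp(\varepsilon u_k)a_0$, so
$$\zeta_{1,a}(k)=O(\varepsilon),\qquad x_{1,a}(k)=\exp\big(\varepsilon Pu_k+O(\varepsilon^2)\big)a_0 .$$
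These estimates also hold for derivatives in $k$.

Pull the symplectic form back to $SU(2)$ and evaluate it on right-invariant vector fields $\kappa_1,\kappa_2$. By (2.1) the result is
$$\varepsilon\langle\!\langle d\varphi_1\kappa_1,\;P[d\varphi_1\kappa_2,u_k]\rangle\!\rangle+O(\varepsilon^2)=\varepsilon\langle\!\langle d\varphi_1[\kappa_1,\kappa_2],\;u_k\rangle\!\rangle+O(\varepsilon^2).$$
We may drop $P$ because $d\varphi_1\kappa_1\in\mathfrak l$ and $\mathfrak l$ is isotropic.

The functional $\kappa\mapsto\langle\!\langle d\varphi_1\kappa,u\rangle\!\rangle$ vanishes on $e,f$ and equals $\langle h,h\rangle\neq0$ on $h$. The coefficient of $\varepsilon$ is its Kirillov–Kostant form, a nonzero multiple of the invariant area form on $S^2$. Thus $\mathcal A=c\varepsilon+O(\varepsilon^2)$ with $c\ne0$. ∎

As in [GSV1, ES], the ground ring of an ordinary cluster structure is the polynomial ring in the frozen variables. No frozen variable could be inverted, since $\mathbb C[G]$ has only constant units.

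**Lemma 6.2.** *Suppose $G$ is simply connected and has a regular complete ordinary cluster structure compatible with a Poisson bracket. Then there is a nonempty Zariski open union of leaves $G^\flat$, and a closed regular 2-form $\Omega$ on $G^\flat$ that restricts to the symplectic form of each leaf.*

The form is a version of the Weil–Petersson form of [GSV7]. The irreducibility argument in Step 1 follows [GLS].

*Proof.* Fix an extended cluster $x_1,\dots,x_n$. For mutable $k$, write the exchange relation as $x_kx_k'=m_k^++m_k^-$, with coprime monomials $m_k^\pm$ not involving $x_k$. They are distinct, since otherwise $x_k$ would be a unit. Put $y_k=m_k^+/m_k^-$.

*Step 1: the divisors.* A Laurent monomial in the $x_j$ that lies in $\mathbb C[G]$ has no negative exponents. For a frozen variable this follows from the choice of ground ring. For a mutable $x_j$ it follows from the Laurent property in the adjacent cluster, since $m_j^++m_j^-$ is not a monomial.

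Any factor in $\mathbb C[G]$ of a mutable $x_k$ is a unit of the Laurent ring, hence a scalar times a monomial. So $x_k$ is irreducible. It is prime because $\mathbb C[G]$ is factorial, and it divides no other $x_j$. Thus $D_k=\{x_k=0\}$ is a prime divisor. At its generic point the other $x_j$ are units, and
$$y_k=-1+x_kf_k,\qquad f_k=x'_k/m_k^-\ \text{ regular}.\tag{6.1}$$

*Step 2: the open set.* For $j\ne k$, compatibility makes $x_j$ log-canonical with $m_k^++m_k^-$. This forces $\{y_k,x_j\}=0$. Therefore
$$\pi^\sharp(d\log y_k)=c_k\,x_k\partial_{x_k}$$
for a constant $c_k$. Let $I$ be the set of mutable $k$ with $c_k\ne0$, and put
$$G^\flat=\{x_j\ne0\text{ for all }j\notin I\}.$$

If $j\notin I$ is mutable, then $D_j$ is a zero of the Casimir $1+y_j$, so it is Poisson. If $j$ is frozen, each component of $\{x_j=0\}$ meets the open set where the mutable variables are nonzero. That set is a product of a torus and an affine space, with log-canonical coordinates $x_1,\dots,x_n$. In it $\{x_j=0\}$ is a coordinate hyperplane, hence Poisson. So $G^\flat$ is a union of leaves.

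*Step 3: the form.* Let $\mathcal E$ be the complex span of the forms $d\log x_j$. The bivector $\pi$ is a constant skew form on $\mathcal E$. The forms $d\log y_k$, $k\in I$, are independent modulo its kernel. Choose a complement $\mathcal E'$ to the kernel that contains them.

Let $\Omega\in\wedge^2\mathcal E'$ be the inverse of $\pi|_{\mathcal E'}$, so that $\iota_{\pi^\sharp\alpha}\Omega=\alpha$ for $\alpha\in\mathcal E'$. It is closed. On the torus $\{x_1\cdots x_n\neq0\}$ it satisfies
$$\Omega(\pi^\sharp\alpha,\pi^\sharp\beta)=\alpha(\pi^\sharp\beta)\tag{6.2}$$
for all covectors $\alpha,\beta$.

For $k\in I$ we have $\iota_{x_k\partial_{x_k}}\Omega=c_k^{-1}d\log y_k$. So $\Omega-c_k^{-1}d\log x_k\wedge d\log y_k$ involves only the forms $d\log x_j$ with $j\neq k$. By (6.1),
$$d\log x_k\wedge d\log y_k=y_k^{-1}\,dx_k\wedge df_k .$$
Hence $\Omega$ is regular at the generic point of $D_k$. It is thus regular in codimension one on the smooth variety $G^\flat$, and so regular on all of $G^\flat$. Identity (6.2) extends by continuity. Up to the sign convention, it says that $\Omega$ restricts to the symplectic form on each leaf. ∎

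*Proof of Theorem C.* Suppose such a cluster structure exists. The parameters $(q,a)\in\mathcal U$ with $x_{q,a}(1)\in G^\flat$ form the complement of a proper analytic subset. This complement is connected and dense.

For these parameters the whole sphere $x_{q,a}$ lies in $G^\flat$, and $\mathcal A(q,a)=\int_{S^2} x_{q,a}^*\Omega$. Since $\Omega$ is closed, Stokes' theorem shows that this integral is constant. By continuity, $\mathcal A$ is constant on $\mathcal U$. This contradicts Lemma 6.1. ∎
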